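\documentclass[abstract,headings=normal,DIV=12]{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{On the Lagrangian structure\\ of lattice equations of BKP type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which eight-point equations on the cubic lattice $\Z^{3}$ have a non-trivial Lagrangian of finite range, assuming only an open condition of nonlinearity. It follows that the discrete BKP equation, its Schwarzian version and the discrete CKP equation have none. We also prove that, under the same condition, no consistent system of eight-point equations on $\Z^{N}$, $N\geq4$, has a non-trivial pluri-Lagrangian 3-form.
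\end{abstract}

\section{Introduction}\label{sec:intro}
The theory of Lagrangian multiforms, or pluri-Lagrangian systems, aims at a variational description of multidimensionally consistent equations \cite{LN,BPS14}. Its first three-dimensional example is the dilogarithmic 3-form for the discrete KP (dKP) equation found by Lobb, Nijhoff and Quispel \cite{LNQ}. Boll, Petrera and Suris \cite{BPS16} decomposed its Euler-Lagrange equations into corner equations, which form the gradient of the action on a single 4-cell, and compared these with the dKP equations on the facets of that cell.

The dKP equation involves six vertices of a cube. At the end of \cite{LNQ}, the problem is raised of finding Lagrangian structures for equations of BKP type,
\[
Q(x,x_{1},x_{2},x_{3},x_{12},x_{13},x_{23},x_{123})=0,
\]
which involve all eight (subscripts denote unit shifts). The main examples are the discrete BKP (dBKP) equation \cite{Miwa}, with non-zero constants $\kappa_{i}$, its Schwarzian version \cite{KS}, and the discrete CKP (dCKP) equation \cite{Kashaev,Schief}:
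\begin{align}
&\kappa_{0}xx_{123}+\kappa_{1}x_{1}x_{23}+\kappa_{2}x_{2}x_{13}+\kappa_{3}x_{3}x_{12}=0,\label{eq:BKP}\\
&\frac{(x-x_{12})(x_{13}-x_{23})}{(x_{12}-x_{13})(x_{23}-x)}=\frac{(x_{123}-x_{3})(x_{2}-x_{1})}{(x_{3}-x_{2})(x_{1}-x_{123})},\label{eq:SBKP}\\
&(xx_{123}+x_{1}x_{23}-x_{2}x_{13}-x_{3}x_{12})^{2}-4(xx_{23}-x_{2}x_{3})(x_{1}x_{123}-x_{12}x_{13})=0.\label{eq:CKP}
\end{align}
For their consistency, see \cite{ABS,TW}. Later work produced 3-forms for the Darboux system \cite{N23} and for the lattice potential KP equation \cite{N24}. Recently, Xue, Ferapontov and Pavlov \cite{XFP} found a scalar Lagrangian for the discrete Darboux system, whose Euler-Lagrange equation is a 27-point equation. To our knowledge, the problem for eight-point equations has remained open. The present paper solves it for all equations which are genuinely nonlinear in the sense defined below. We expand the unknown Euler-Lagrange equations in the given equations on cubes, and use that they form a gradient. For consistent systems, we also use the decomposition into corner equations from \cite{BPS16}. This has three outcomes:
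\begin{itemize}
\item A Lagrangian of arbitrary finite range is governed by one 2-form on each cube. The reason is the symmetry of the third variation of the action on solutions of the linearized equation which are supported in wedges. This is a lattice counterpart of the classical symmetry of three-wave interaction coefficients of Hamiltonian systems, see, e.g., \cite{ZS}.
\item These 2-forms become constant after a point transformation. This classifies the equations together with their Lagrangians. Neither integrability nor translation invariance is assumed.
\item For a consistent system, the corner equations on a 4D~cube force these 2-forms to vanish.
\end{itemize}

We begin with the definitions. All considerations are local in the space of fields: we fix $x^{0}:\Z^{3}\to\R$, and a \emph{function} is a germ at $x^{0}$ of a smooth real function of finitely many fields $x(n)$. A \emph{unit} is a function which does not vanish at $x^{0}$. We write $\partial_{n}:=\partial/\partial x(n)$.

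\begin{defi}[Eight-point equation]
An \emph{eight-point equation} assigns to every elementary cube $c$ of $\Z^{3}$ an equation $Q_{c}=0$ for the fields at its vertices. We always assume that $x^{0}$ is a \emph{non-singular solution}: $Q_{c}(x^{0})=0$, and $\ell_{cn}:=\partial_{n}Q_{c}$ is a unit for every vertex $n$ of $c$.
\end{defi}
Let $\Hh_{c}\subset\R^{8}$ be the hypersurface $Q_{c}=0$. An edge $e$ of $c$ has an endpoint $m$ with even and an endpoint $n$ with odd sum of coordinates. It carries the vector field $u_{e}:=\ell_{cm}^{-1}\partial_{m}-\ell_{cn}^{-1}\partial_{n}$, which is tangent to $\Hh_{c}$. Two edges are \emph{skew} if they are disjoint and not parallel.

\begin{defi}[Genuine nonlinearity]
An eight-point equation is \emph{genuinely nonlinear} if, for every cube $c$ and all skew edges $e=\{m,n\}$ and $e'$ of $c$,
\begin{equation}\label{eq:h}
h_{c}(e,e'):=Q_{c}''(u_{e},u_{e'})=u_{e'}\big(\log|\ell_{cm}/\ell_{cn}|\big)
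\end{equation}
is a unit. Here $Q_{c}''$ is the Hessian of $Q_{c}$.
\end{defi}
This is an open and dense condition on the 2-jet of each $Q_{c}$. On $\Hh_{c}$, the functions $h_{c}$ are invariant under \emph{point transformations} $x(n)\mapsto\varphi_{n}(x(n))$, and they are divided by $\mu$ if $Q_{c}$ is multiplied by a unit $\mu$.

A family of functions attached to cells of the lattice is \emph{local} if there is a number $r$ such that each function depends only on the fields within distance $r$ of its cell. A discrete $q$-form is a family attached to oriented $q$-cells which changes sign with the orientation. Its exterior derivative $d$ is the sum over the oriented facets of a $(q+1)$-cell.

\begin{defi}[Lagrangian]\label{def:Lagrangian}
Let $\Ell$ be a local discrete 3-form on $\Z^{3}$, with the formal action $S=\sum_{c}\Ell(c)$.
\begin{itemize}
\item $\Ell$ is a \emph{Lagrangian} for an eight-point equation if all Euler-Lagrange expressions $E_{n}:=\partial_{n}S$ lie in the ideal $\I$ generated by the $Q_{c}$, i.e., vanish on solutions.
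\item $\Ell$ is \emph{trivial} if there is a local discrete 2-form $\Theta$ with $\Ell(c)-d\Theta(c)\in\I^{2}$ for all $c$.
\end{itemize}
\end{defi}
As in \cite{LNQ}, the Euler-Lagrange equations only have to be consequences of the given equation. Trivial Lagrangians must then be discarded, since $\Ell(c)=Q_{c}^{2}$ is a Lagrangian for every equation. Note that triviality means a double zero of $\Ell$ itself, up to an exact form. It should not be confused with the double zero of $d\Ell$ used in multiform theory \cite{N24}. The dKP Lagrangian is non-trivial, see the end of Section~\ref{sec:examples}.

Our main result is the following classification.
\begin{theo}\label{th:main}
A genuinely nonlinear eight-point equation has a non-trivial Lagrangian if and only if, after a point transformation and multiplication of the $Q_{c}$ by units,
\begin{equation}\label{eq:normal}
Q_{c}=\beta_{c}(x)-f_{c}(\alpha_{c}(x)),\qquad\sum_{c}\alpha_{c}\wedge\beta_{c}=0,
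\end{equation}
where $\alpha_{c}$, $\beta_{c}$ are linear forms with constant coefficients in the fields of $c$, and $f_{c}$ is a function of one variable. In this case, every Lagrangian is the sum of a trivial one and a constant multiple of
\begin{equation}\label{eq:L0}
\Ell^{0}(c)=\tfrac12\,\alpha_{c}(x)\beta_{c}(x)-F_{c}(\alpha_{c}(x)),\qquad F_{c}'=f_{c}.
\end{equation}
\end{theo}
The sum in \eqref{eq:normal} is finite in each coefficient. The class is not empty. The condition on the sum holds whenever $\alpha_{c}$ and $\beta_{c}$ are translates of two centrally symmetric forms, and a genuinely nonlinear example near $x^{0}=0$ is
\[
\sigma_{0}+\sigma_{1}+\sigma_{2}+\sigma_{3}=(\sigma_{1}+2\sigma_{2}+3\sigma_{3})^{2},\qquad\sigma_{0}=x+x_{123},\quad\sigma_{i}=x_{i}+x_{jk},
\]
where $\{i,j,k\}=\{1,2,3\}$. For the three integrable examples, however, the answer to the question of \cite{LNQ} is negative:
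\begin{theo}\label{th:examples}
Near any non-singular solution, every Lagrangian for the dBKP equation~\eqref{eq:BKP}, the Schwarzian dBKP equation~\eqref{eq:SBKP} or the dCKP equation~\eqref{eq:CKP} is trivial.
\end{theo}

Now let $N\geq4$, and let every 3D~cube of $\Z^{N}$ carry an equation $Q_{c}=0$, with a common non-singular solution $x^{0}$. The system is \emph{consistent} if, on every 4D~cube, the solutions of its eight equations form a manifold of dimension eleven near $x^{0}$. A \emph{pluri-Lagrangian 3-form} for the system is a discrete 3-form $\Ell$ on $\Z^{N}$, with $\Ell(c)$ depending on the fields of $c$, whose \emph{corner equations} $\partial_{n}(d\Ell)=0$ hold on these manifolds. We do not require $\Ell$ to be closed on solutions.
\begin{theo}\label{th:pluri}
Every pluri-Lagrangian 3-form for a consistent system of genuinely nonlinear eight-point equations on $\Z^{N}$, $N\geq4$, is given by
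\[
\Ell(c)=\mu_{c}Q_{c}^{2}+d\Theta(c)+\mathrm{const}_{c},
\]
where $\mu_{c}$ depends on the fields of $c$, and the value of $\Theta$ on a square depends on the fields of that square.
\end{theo}

Section~\ref{sec:lattice} describes the Cauchy problem on $\Z^{3}$ and the solutions supported in wedges. In Section~\ref{sec:EL} we reduce an arbitrary Lagrangian to a family of 2-forms. The three theorems are proved in Sections~\ref{sec:normal}, \ref{sec:examples} and~\ref{sec:ZN}. The appendix contains the proof of a criterion for triviality.

\section{The cubic lattice \texorpdfstring{$\Z^{3}$}{Z3}}\label{sec:lattice}
We label a cube by its lowest vertex, so that the vertices of $c$ are $c+\{0,1\}^{3}$. For $n\in c$, we denote by $\bar n$ the antipodal vertex of $c$. Let $\Oo$ be the ring of all functions and $\A:=\Oo/\I$. An element of $\A$ is said to depend only on certain fields if it has a representative with this property. The exterior derivative with respect to the fields is denoted by $\delta$.

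Fix a vertex $o$. If $n_{i}=o_{i}$ for some $i$, put $y(n):=x(n)$. These are the \emph{Cauchy data centered at $o$}. Every other vertex $n$ is the vertex farthest from $o$ of exactly one cube $c$, and we put $y(n):=Q_{c}$. On any box $P\ni o$, the Jacobian of $y|_{P}$ with respect to $x|_{P}$ is triangular with units on the diagonal. Thus $y|_{P}$ is a coordinate system. Together with Hadamard's lemma, this gives:
\begin{itemize}
\item $\A$ is the ring of functions of the Cauchy data. In $\A$, the fields in a box or coordinate half-space containing $o$ depend only on the Cauchy data in it.
\item A function of $x|_{P}$ lies in $\I$ if and only if it vanishes on the solutions on $P$. It then equals $\sum_{c\subset P}g_{c}Q_{c}$, where the $g_{c}$ are functions of $x|_{P}$, unique modulo $\I$.
\item A function of $x|_{P}$ lies in $\I^{2}$ if and only if it lies in $\I$ together with its first derivatives. It is then a quadratic form in the $Q_{c}$, $c\subset P$, whose coefficients are functions of $x|_{P}$.
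\end{itemize}

\begin{defi}[Variation]
A \emph{variation} is a map $u:\Z^{3}\to\A$. It is \emph{tangent} if it solves the linearized equation, i.e., if $(\ell u)_{c}:=\sum_{n}\ell_{cn}u_{n}=0$ for all $c$.
\end{defi}
For $m\in c$, let $K_{c,m}$ be the closed coordinate octant with apex $m$ which meets $c$ only in $m$.
\begin{lemma}\label{lem:Green}
There is a unique variation $G_{c,m}$ supported in $K_{c,m}$ such that $\ell G_{c,m}$ equals $1$ on $c$ and $0$ on all other cubes. Its value at $m$ is $\ell_{cm}^{-1}$. For every $\varepsilon\in\{0,1\}^{3}$, the indicator function of a vertex $n$ is
\begin{equation}\label{eq:indicator}
\mathbf{1}_{n}=\sum_{c\ni n}\ell_{cn}G_{c,c+\varepsilon}.
\end{equation}
\begin{proof}
By symmetry, it suffices to consider $m=c+(1,1,1)$ and $\varepsilon=(1,1,1)$. A cube meets $K_{c,m}$ if and only if its highest vertex lies in $K_{c,m}$. The linear equation on such a cube determines the value at this vertex from the values at lower ones. This proves existence and uniqueness. It also shows that a tangent variation supported in an octant is zero, and the difference of the two sides of \eqref{eq:indicator} is such a variation.
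\end{proof}
\end{lemma}

\begin{defi}[Wedge solution]
For an edge $e$ of $c$ with even endpoint $m$ and odd endpoint $n$, we put $W_{c,e}:=G_{c,m}-G_{c,n}$.
\end{defi}
The variation $W_{c,e}$ is tangent, its restriction to $c$ is $u_{e}$, and it is supported in the \emph{wedge} $K_{c,e}:=K_{c,m}\cup K_{c,n}$.

A \emph{skew triple} consists of three pairwise skew edges of a cube. The cube $c=0$ has eight of them, one for each $\varepsilon\in\{0,1\}^{3}$:
\[
\{n_{1}=\varepsilon_{1},\,n_{2}=1-\varepsilon_{2}\},\qquad\{n_{2}=\varepsilon_{2},\,n_{3}=1-\varepsilon_{3}\},\qquad\{n_{3}=\varepsilon_{3},\,n_{1}=1-\varepsilon_{1}\}.
\]
The six endpoints of a skew triple form three antipodal pairs. Triples which differ in one $\varepsilon_{i}$ share an edge, so any two edges are linked by a chain of skew triples. For the triple with $\varepsilon=(1,1,1)$, translated to an arbitrary cube $c$, the wedges are
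\begin{equation}\label{eq:wedges}
\{n_{1}>c_{1},\,n_{2}\leq c_{2}\},\qquad\{n_{2}>c_{2},\,n_{3}\leq c_{3}\},\qquad\{n_{3}>c_{3},\,n_{1}\leq c_{1}\}.
\end{equation}
The only cube which meets all three is $c$. Even if the three wedges are translated independently, only finitely many vertices lie within a given distance of all of them.

\section{The Euler-Lagrange equations on \texorpdfstring{$\Z^{3}$}{Z3}}\label{sec:EL}
In this section and the next one, $\Ell$ is a Lagrangian for a genuinely nonlinear eight-point equation. A matrix indexed by cells is \emph{local} if its entries form a local family and vanish beyond a fixed distance between the two cells. By Section~\ref{sec:lattice}, there is a local matrix $A$, unique modulo $\I$, with
\begin{equation}\label{eq:A}
E_{n}=\sum_{c}A_{cn}Q_{c}.
\end{equation}
Unless stated otherwise, all further identities are understood in $\A$.

\begin{lemma}\label{lem:symmetry}
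We have $A^{T}\ell=\ell^{T}A$. Moreover, let $u,v,w$ be tangent variations such that, for every $r$, only finitely many vertices lie within distance $r$ of all three supports. Then
\[
T(u,v,w):=\sum_{c}(Au)_{c}\,Q_{c}''(v,w)
\]
is symmetric in $u,v,w$.
\begin{proof}
Differentiation of \eqref{eq:A} gives $\partial_{m}\partial_{n}S=\sum_{c}A_{cn}\ell_{cm}$, which proves the first claim. A second differentiation gives
\[
\partial_{k}\partial_{m}\partial_{n}S=\sum_{c}\big(A_{cn}\,\partial_{k}\partial_{m}Q_{c}+\ell_{ck}\,\partial_{m}A_{cn}+\ell_{cm}\,\partial_{k}A_{cn}\big).
\]
The last two terms disappear upon contraction with $v_{k}w_{m}$. Hence $T(u,v,w)=\sum v_{k}w_{m}u_{n}\,\partial_{k}\partial_{m}\partial_{n}S$. All sums are finite by locality and by the assumption on the supports.
\end{proof}
\end{lemma}

The next lemma is the step which removes the dependence on the range of $\Ell$.
\begin{lemma}\label{lem:support}
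$AW_{c,e}$ vanishes on every cube which does not meet the wedge $K_{c,e}$.
\begin{proof}
Our assumptions are invariant under the symmetries of the lattice. So we may assume that $u:=W_{c,e}$ has the wedge $\{n_{1}\geq1,\,n_{2}\leq0\}$. A cube $b$ misses this wedge if and only if $b_{2}\geq1$ or $b_{1}\leq-1$. The reflection $n\mapsto(1-n_{2},1-n_{1},n_{3})$ interchanges the two cases, and we consider the first one.

Suppose that $(Au)_{b}\neq0$ and $b_{2}\geq1$. Since $A$ is local, $b_{2}-b_{1}$ is bounded from above on the support of $Au$. Among all such cubes with the given value of $b_{3}$, choose $b$ with maximal $b_{2}-b_{1}$. Let $v=W_{b,e'}$ and $w=W_{b,e''}$ be the solutions with the wedges
\[
\{n_{2}>b_{2},\,n_{3}\leq b_{3}\}\qquad\text{and}\qquad\{n_{3}>b_{3},\,n_{1}\leq b_{1}\}.
\]
By the remark after \eqref{eq:wedges}, Lemma~\ref{lem:symmetry} applies to $u,v,w$. A cube $b'$ which meets both of these wedges satisfies $b'_{1}\leq b_{1}$, $b'_{2}\geq b_{2}$ and $b'_{3}=b_{3}$. By maximality, $(Au)_{b'}=0$ unless $b'=b$. Therefore,
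\[
T(u,v,w)=(Au)_{b}\,h_{b}(e',e'')\neq0.
\]
But $u$ is supported in $n_{2}\leq0$ and $v$ in $n_{2}\geq2$, so that no cube meets both supports. Thus $T(w,u,v)=0$, a contradiction.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:reduction}
There are local matrices $a$ and $M$ such that $A=a+M\ell$ and $a_{cn}=0$ for $n\notin c$.
\begin{proof}
Fix $c$ and let $b\neq c$. For every $i$ with $b_{i}\neq c_{i}$, consider the face of $b$ which is orthogonal to the $i$-th axis and is farther from $c$ than the opposite one. We call the vertices of these faces \emph{remote}. The faces are mutually adjacent, and for each of their edges $e$ the wedge $K_{b,e}$ misses $c$. By Lemma~\ref{lem:support},
\[
M_{cb}:=(AG_{b,m})_{c}
\]
is the same for all remote vertices $m$. Put $M_{cc}:=0$. If $|b_{i}-c_{i}|$ is large, then for $m$ on the $i$-th of the above faces the octant $K_{b,m}$ is far from $c$, and $M_{cb}=0$. The remaining entries involve only fields near $c$. So $M$ is local.

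Let $n\notin c$. If $n_{i}\geq c_{i}+2$ for some $i$, take $\varepsilon=(1,1,1)$. Otherwise $n_{i}\leq c_{i}-1$ for some $i$, and we take $\varepsilon=(0,0,0)$. In both cases, $b+\varepsilon$ is a remote vertex of $b$ for all $b\ni n$. Applying $A$ to \eqref{eq:indicator}, we get $A_{cn}=\sum_{b}M_{cb}\ell_{bn}$.
\end{proof}
\end{lemma}

We attach to each cube the 2-form $B^{c}:=\big(\sum_{n}a_{cn}\,\delta x(n)\big)\wedge\delta Q_{c}$. It is regarded as a skew-symmetric $8\times8$ matrix with entries in $\A$:
\begin{equation}\label{eq:B}
B^{c}_{mn}=\ell_{cm}\ell_{cn}(\xi_{cm}-\xi_{cn}),\qquad\xi_{cn}:=a_{cn}/\ell_{cn}.
\end{equation}
For an edge $e$ with even endpoint $m$ and odd endpoint $n$, we put
\[
X_{c,e}:=\xi_{cm}-\xi_{cn}=(AW_{c,e})_{c}.
\]
The last expression shows that $B^{c}$ does not depend on the choice of $a$ and $M$, and is linear in $\Ell$. Furthermore, $B^{c}$ does not change if $Q_{c}$ is multiplied by a unit, and it transforms as a 2-form under point transformations.

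\begin{theo}\label{th:relations}
The matrix $M$ is symmetric, and for all vertices $m,n$,
\begin{equation}\label{eq:sumB}
\sum_{c\ni m,n}B^{c}_{mn}=0.
\end{equation}
In particular, $\xi_{cn}=\xi_{c\bar n}$. For every skew triple $e,e',e''$ of a cube $c$, we have
\begin{align}
&X_{c,e}\,h_{c}(e',e'')=X_{c,e'}\,h_{c}(e'',e)=X_{c,e''}\,h_{c}(e,e'),\label{eq:three}\\
&X_{c,e}+X_{c,e'}+X_{c,e''}=0.\label{eq:sumX}
\end{align}
\begin{proof}
Put $D:=M-M^{T}$. The identity $A^{T}\ell=\ell^{T}A$ says that $(\ell^{T}D\ell)_{mn}$ equals the left-hand side of \eqref{eq:sumB}, which is zero unless $m,n$ lie in a common cube. Suppose that $D\neq0$. Since $D$ is skew-symmetric, we may assume, after a permutation of the coordinates, that $D_{bb'}\neq0$ for some pair with $b'_{1}>b_{1}$. Choose a non-zero entry for which $b'-b$ is lexicographically maximal, and put $m=b$, $n=b'+(1,1,1)$. Any cubes $c\ni m$, $c'\ni n$ satisfy $c\leq b$ and $c'\geq b'$ componentwise. Hence $(\ell^{T}D\ell)_{mn}=\ell_{bm}D_{bb'}\ell_{b'n}\neq0$, although $n_{1}-m_{1}\geq2$. This contradiction proves $D=0$ and \eqref{eq:sumB}.

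Antipodal vertices lie in only one common cube, so $\xi_{cn}=\xi_{c\bar n}$. They have opposite parities, which gives \eqref{eq:sumX}. Finally, $T(W_{c,e},W_{c,e'},W_{c,e''})=X_{c,e}\,h_{c}(e',e'')$ by Lemma~\ref{lem:support}, because only $c$ meets all three wedges. Now \eqref{eq:three} follows from Lemma~\ref{lem:symmetry}.
\end{proof}
\end{theo}

The forms $B^{c}$ carry all essential information about $\Ell$. We prove this in Appendix~\ref{sec:proof}:
\begin{theo}\label{th:trivial}
The Lagrangian $\Ell$ is trivial if and only if $B^{c}=0$ for all $c$.
\end{theo}

\section{The normal form on \texorpdfstring{$\Z^{3}$}{Z3}}\label{sec:normal}
We call an entry $B^{c}_{mn}$ \emph{proper} if $\{m,n\}$ is an edge or a face diagonal of $c$. All other entries vanish. If $\{m,n\}$ is a face diagonal, then $\{m,\bar n\}$ is an edge, so that $\xi_{cm}-\xi_{cn}=\pm X_{c,e}$ for some $e$ in both cases. By \eqref{eq:three}, any two proper entries of $B^{c}$ differ by a unit factor which depends only on the fields of $c$. A face diagonal lies in exactly two cubes $c,c'$, and for it \eqref{eq:sumB} reads
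\begin{equation}\label{eq:glue}
B^{c}_{mn}=-B^{c'}_{mn}.
\end{equation}

\begin{lemma}\label{lem:faces}
A proper entry $B^{c}_{mn}$ depends only on the fields of those faces of $c$ which contain both $m$ and $n$.
\begin{proof}
Let $c=0$ and let $c^{(k)}$ be the cube $(-k,0,0)$. By the preceding remarks, $B^{c}_{mn}$ is the product of a proper entry of $B^{c^{(k)}}$ and a unit which depends on the fields of $c^{(0)},\ldots,c^{(k)}$. Taking $k$ large and using locality, we see that $B^{c}_{mn}$ depends only on the fields in the half-space where the first coordinate is at most $1$. The same holds for the other five half-spaces whose intersection is $c$. In terms of the Cauchy data centered at a vertex of $c$, this means that $B^{c}$ depends only on the fields of $c$.

Now take the Cauchy data centered at $m$. Then $B^{c}_{mn}$ depends only on the data in $c$. By \eqref{eq:sumB}, it also depends only on the data in the other cubes containing $m$ and $n$. Each of these cubes meets $c$ within a face containing $m$ and $n$.
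\end{proof}
\end{lemma}
Thus the entries of $B^{c}$ are functions on $\Hh_{c}$. Any seven of the eight fields are coordinates on $\Hh_{c}$. Therefore, a relation on $\Hh_{c}$ which involves at most seven fields holds identically.

\begin{lemma}\label{lem:units}
If $\Ell$ is non-trivial, then all proper entries of all $B^{c}$ are units, and for every skew triple of every cube,
\begin{equation}\label{eq:test}
\frac{1}{h_{c}(e,e')}+\frac{1}{h_{c}(e',e'')}+\frac{1}{h_{c}(e'',e)}=0\qquad\text{on }\Hh_{c}.
\end{equation}
\begin{proof}
By Theorem~\ref{th:trivial}, some $B^{c}$ has a proper entry $g\neq0$. Given an edge $e$ of $c$, choose a face disjoint from it. By Lemma~\ref{lem:faces}, $u_{e}$ annihilates the entry on a diagonal of this face, and $g$ is a unit multiple of that entry. So $u_{e}(g)$ is a multiple of $g$. The twelve vector fields $u_{e}$ span the tangent spaces of $\Hh_{c}$, whence $\delta g=g\gamma$ with a smooth 1-form $\gamma$ on $\Hh_{c}$. If $g(x^{0})=0$, integration along rays would give $g=0$. Thus $g$ is a unit, and by \eqref{eq:glue} so are all proper entries on all cubes. The common value in \eqref{eq:three} is then a unit. Dividing \eqref{eq:sumX} by it, we obtain \eqref{eq:test}.
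\end{proof}
\end{lemma}

\begin{lemma}\label{lem:constant}
Let $\Ell$ be non-trivial. A proper entry $B^{c}_{mn}$ depends only on $x(m)$ and $x(n)$, and $g_{cm}:=\partial_{m}\log|B^{c}_{mn}|$ is a function of $x(m)$ alone which does not depend on $n$. After a point transformation with $\varphi_{m}''/\varphi_{m}'=g_{cm}$ for all $m\in c$, we have
\[
B^{c}=\alpha_{c}\wedge\beta_{c}\qquad\text{and}\qquad\Hh_{c}=\{\beta_{c}(x)=f_{c}(\alpha_{c}(x))\}
\]
with constant linear forms $\alpha_{c},\beta_{c}$.
\begin{proof}
We drop the index $c$. From \eqref{eq:B} and $\xi_{m}=\xi_{\bar m}$ we get
\begin{equation}\label{eq:Pluecker}
B_{mp}B_{\bar mq}=B_{mq}B_{\bar mp},\qquad p,q\notin\{m,\bar m\}.
\end{equation}
Label the vertices by the indices of their fields, with $0$ for $x$. By Lemma~\ref{lem:faces}, each entry is a function of at most six fields, and we regard it as a function on $\R^{8}$. By \eqref{eq:Pluecker},
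\[
R:=\frac{B_{0,1}}{B_{0,12}}-\frac{B_{123,1}}{B_{123,12}}
\]
vanishes on $\Hh$, so $R=\nu Q$ with some function $\nu$. The first fraction is independent of $x_{23}$ and $x_{123}$, and the second one is independent of $x$ and $x_{3}$. The edges $e=\{0,3\}$ and $e'=\{23,123\}$ are skew, and on $\Hh$ we find
\[
0=R''(u_{e},u_{e'})=\nu\,h(e,e').
\]
Hence $\nu$ vanishes on $\Hh$, and so do all first derivatives of $R$. Only $B_{0,1}$ can depend on $x_{3}$, so $\partial B_{0,1}/\partial x_{3}=0$. The symmetries of the cube act transitively on pairs consisting of an edge and a further vertex adjacent to one of its endpoints. Consequently, the entry on any edge depends only on the fields at its endpoints.

The relation $R=0$ now involves neither $x_{3}$ nor $x_{23}$, so it holds identically. Only $B_{0,12}$ can depend on $x_{2}$, and therefore it does not. By symmetry, the entry on any face diagonal depends only on the fields at its endpoints. Now \eqref{eq:Pluecker} is an identity in four fields, and it gives $\partial_{m}\log|B_{mp}|=\partial_{m}\log|B_{mq}|$. For $p\neq q$, the two sides have only the variable $x(m)$ in common. This proves the first claim.

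The point transformation divides $B_{mn}$ by $\varphi_{m}'\varphi_{n}'$ and thus makes $B$ constant. Let $\alpha$ and $\beta$ be the values of $\sum_{n}a_{n}\delta x(n)$ and $\delta Q$ at $x^{0}$, in the new variables. Then $B=\alpha\wedge\beta\neq0$. Since $B\wedge\delta Q=0$ along $\Hh$, the covector $\delta Q$ stays in the span of $\alpha$ and $\beta$. So $\Hh$ is invariant under translations in $\ker\alpha\cap\ker\beta$. As its conormal at $x^{0}$ is $\beta$, it is a graph $\beta(x)=f(\alpha(x))$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Ell$ be non-trivial. The eight cubes at a vertex $m$ are connected through faces containing $m$. By \eqref{eq:glue}, $g_{cm}$ does not depend on $c$. So one point transformation serves for all cubes in Lemma~\ref{lem:constant}, and \eqref{eq:sumB} becomes $\sum_{c}\alpha_{c}\wedge\beta_{c}=0$.

Conversely, assume \eqref{eq:normal}. Its second part says that $\sum_{c}\beta_{cn}\alpha_{c}=\sum_{c}\alpha_{cn}\beta_{c}$ for all $n$. Hence the Euler-Lagrange expressions of \eqref{eq:L0} are, identically in the fields,
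\[
E_{n}=\sum_{c}\Big(\tfrac12\alpha_{cn}\beta_{c}(x)+\tfrac12\beta_{cn}\alpha_{c}(x)-\alpha_{cn}f_{c}(\alpha_{c}(x))\Big)=\sum_{c}\alpha_{cn}Q_{c}.
\]
Thus $\Ell^{0}$ is a Lagrangian, with $X_{c,e}=\alpha_{c}(u_{e})$. Since
\begin{equation}\label{eq:hnormal}
h_{c}(e,e')=-f_{c}''\,\alpha_{c}(u_{e})\,\alpha_{c}(u_{e'}),
\end{equation}
these $X_{c,e}$ are units, and $\Ell^{0}$ is non-trivial by Theorem~\ref{th:trivial}. For any Lagrangian $\Ell$, choose $\kappa\in\R$ such that one proper entry for $\Ell-\kappa\Ell^{0}$ vanishes at $x^{0}$. Then $\Ell-\kappa\Ell^{0}$ is trivial by Lemma~\ref{lem:units}.
\end{proof}

\section{The dBKP and dCKP equations on \texorpdfstring{$\Z^{3}$}{Z3}}\label{sec:examples}
\begin{proof}[Proof of Theorem~\ref{th:examples}]
We show that each equation is genuinely nonlinear and violates \eqref{eq:test}. We work on one cube and drop the index $c$.

\emph{The dBKP equation.} A solution is non-singular if and only if all fields are non-zero. The only non-zero second derivatives of $Q$ belong to antipodal pairs. Two skew edges contain exactly one such pair $m,\bar m$. If $\kappa_{i}x(m)x(\bar m)$ is the corresponding term of \eqref{eq:BKP}, then
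\[
h(e,e')=-\frac{\kappa_{i}}{\ell_{m}\ell_{\bar m}}=-\frac{1}{\kappa_{i}x(m)x(\bar m)}.
\]
For a skew triple which avoids $x$ and $x_{123}$, the left-hand side of \eqref{eq:test} is therefore
\[
-\kappa_{1}x_{1}x_{23}-\kappa_{2}x_{2}x_{13}-\kappa_{3}x_{3}x_{12}=\kappa_{0}xx_{123}\neq0.
\]

\emph{The Schwarzian dBKP equation.} Let $p_{1},\ldots,p_{4}$ be the fields at the even vertices and $q_{1},\ldots,q_{4}$ those at their antipodes. On a non-singular solution, each quadruple consists of distinct numbers. We may take $Q=F(p)-F(q)$, where $F$ is the logarithm of the modulus of the cross-ratio. M\"obius invariance gives $F_{i}:=\partial F/\partial p_{i}=C/\prod_{j\neq i}(p_{i}-p_{j})$ with a unit $C$. Applying a M\"obius transformation to the $q_{i}$ changes neither $Q$ nor $h$, so we may assume that $q_{i}=p_{i}$ at $x^{0}$. A skew triple has the form $\{p_{i},q_{j}\}$, $\{p_{j},q_{k}\}$, $\{p_{k},q_{i}\}$. Let $l$ be the fourth index. For the first two edges we get, at $x^{0}$,
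\[
h=\frac{F_{ij}}{F_{i}F_{j}}-\frac{F_{jk}}{F_{j}F_{k}}=\frac{1}{F_{j}}\Big(\frac{1}{p_{i}-p_{j}}-\frac{1}{p_{k}-p_{j}}\Big)=\frac{(p_{k}-p_{i})(p_{j}-p_{l})}{C}\neq0.
\]
The three values obtained by cyclic permutation of $(ijk)$ add up to zero. For non-zero real numbers with $h_{1}+h_{2}+h_{3}=0$, we have $\sum h_{i}^{-1}=-\sum h_{i}^{2}/(2h_{1}h_{2}h_{3})\neq0$.

\emph{The dCKP equation.} The left-hand side of \eqref{eq:CKP} is Cayley's hyperdeterminant. It is the discriminant of $\det(Y_{0}+tY_{1})$, where $Y_{k}$ is the $2\times2$ matrix of the fields with $n_{1}=k$. It is invariant under the symmetries of the cube, and its zero set is the dual variety of the variety of decomposable tensors \cite[Ch.~14]{GKZ}. By the biduality theorem \cite[Ch.~1]{GKZ}, at a smooth point $x$ of $\Hh$ the gradient of $Q$ is a decomposable tensor, at which the trilinear form with the coefficients $x(n)$ has a critical point. After dividing $Q$ by a unit, this means that $\ell_{n}=p_{1}^{n_{1}}p_{2}^{n_{2}}p_{3}^{n_{3}}$ with units $p_{i}$, and that the numbers $z(n):=\ell_{n}x(n)$ have zero sum on every face. Equivalently,
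\[
2z(n)=s_{1}(-1)^{n_{2}+n_{3}}+s_{2}(-1)^{n_{1}+n_{3}}+s_{3}(-1)^{n_{1}+n_{2}}+s_{0}(-1)^{n_{1}+n_{2}+n_{3}}.
\]
The fields are smooth functions of the seven functions $p_{i},s_{j}$, so these are coordinates on $\Hh$. Substitution gives
\[
\det(Y_{0}+tY_{1})=-\frac{s_{2}s_{3}}{p_{2}p_{3}}\Big(1-\frac{t}{p_{1}}\Big)^{2}.
\]
If this polynomial were zero, the gradient of its discriminant would vanish. So $s_{2}$, $s_{3}$ and, by symmetry, $s_{1}$ are units, and $p_{1}^{2}=\det Y_{0}/\det Y_{1}$. Let $e'$ be the edge carrying $x$ and $x_{2}$, and let $e$ be a skew edge in the first direction. Then $u_{e'}(\det Y_{1})=0$ and, up to the sign of $u_{e'}$,
\[
u_{e'}(\det Y_{0})=x_{23}+\frac{x_{3}}{p_{2}}=-\frac{s_{2}}{p_{2}p_{3}}.
\]
By \eqref{eq:h}, $h(e,e')=\pm u_{e'}(\log|p_{1}|)=\pm1/(2s_{3})$. This relation does not depend on the normalization of $Q$. By symmetry, $h(e,e')=\pm1/(2s_{k})$ for all skew edges, where $k$ is the direction orthogonal to both. The left-hand side of \eqref{eq:test} equals $2(\pm s_{1}\pm s_{2}\pm s_{3})$, which does not vanish identically on $\Hh$.
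\end{proof}

For dBKP, the obstruction is exactly the term which is absent in the dKP equation $p+r+s=0$, where $p=x_{1}x_{23}$, $r=-x_{2}x_{13}$ and $s=x_{3}x_{12}$. For comparison, let us check that the dKP Lagrangian of \cite{BPS16} is non-trivial. It is a cyclically symmetric function of $p,r,s$ with
\[
p\,\frac{\partial\Ell}{\partial p}=\log\Big|\frac{p+s}{p+r}\Big|+\frac12\log\Big|\frac{r}{s}\Big|.
\]
On solutions, the three quotients $\partial_{n}\partial_{\bar n}\Ell/(\ell_{n}\ell_{\bar n})$ are $(r-s)/(prs)$ and its cyclic permutations, and these are not all equal. If $\Ell$ were trivial, the Hessian of its action would be $\ell^{T}M\ell$ with a local symmetric $M$. Since this Hessian couples only vertices of a common octahedron, a comparison of extreme entries as in Theorem~\ref{th:relations} would show that $M$ is diagonal. The three quotients would then coincide.

\section{Consistent systems on \texorpdfstring{$\Z^{N}$}{ZN}}\label{sec:ZN}
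Let $\Ell$ be as in Theorem~\ref{th:pluri}. Consider a 4D~cube $\{0,1\}^{4}$ with the facets $c_{i}^{k}:=\{n_{i}=k\}$, oriented as its boundary, and let $\M$ be the manifold of solutions on it. For any vertex $n$, the eleven fields on the squares containing $n$ determine the other five by non-singularity. By consistency, they are coordinates on $\M$. In particular, every solution of the equations on the four facets containing $n$ extends to a point of $\M$. The corner equation at $n$ involves only these facets. Therefore, identically in the fields,
\begin{equation}\label{eq:corner}
\partial_{n}(d\Ell)=\sum_{c\ni n}a_{cn}Q_{c}
\end{equation}
with some functions $a_{cn}$. Differentiating with respect to the field at the antipode $\bar n$ of $n$ in $c$, we find on solutions
\begin{equation}\label{eq:a}
a_{cn}=\ell_{c\bar n}^{-1}\,\partial_{n}\partial_{\bar n}\Ell(c).
\end{equation}

\begin{lemma}\label{lem:flower}
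The restriction of $\Ell$ to any three-dimensional coordinate sublattice is a Lagrangian. The associated 2-forms on the eight facets of a 4D~cube satisfy
\begin{equation}\label{eq:sumB4}
\sum_{c}B^{c}=0\qquad\text{at all points of }\M.
\end{equation}
\begin{proof}
We use the decomposition of a flower into 4D~corners from \cite{BPS16}. Over each of the eight cubes of the sublattice at a vertex $n$, erect a 4D~cube in a fixed fourth direction. In the sum of the eight corner equations at $n$, the facets outside the sublattice cancel in pairs, and $E_{n}$ remains. The equation on each of those facets can be solved for the field antipodal to $n$, which lies outside the sublattice. So \eqref{eq:corner} implies that $E_{n}=\sum_{c\ni n}A_{cn}Q_{c}$, summed over the eight cubes of the sublattice. By the same differentiation as above, $A_{cn}$ is given by \eqref{eq:a}. Hence $B^{c}_{mn}=a_{cm}\ell_{cn}-a_{cn}\ell_{cm}$ with the coefficients from \eqref{eq:corner}, and \eqref{eq:sumB4} is the symmetry of the Hessian of $d\Ell$.
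\end{proof}
\end{lemma}

\begin{lemma}\label{lem:square}
For every square $\sigma$ of the 4D~cube, each tangent space of $\M$ contains a vector $u^{\sigma}$ whose support is exactly the set of vertices of $\sigma$.
\begin{proof}
By symmetry, let $\sigma=\{n_{1}=n_{2}=1\}$. Take the vector $\partial/\partial x_{12}$ in the coordinates $x,x_{i},x_{ij}$ on $\M$. The linearized equations on $c_{1}^{0}$ and $c_{2}^{0}$ show that its components at $x_{234}$ and $x_{134}$ vanish, so it is supported in $\sigma$. Each of the facets $c_{3}^{k},c_{4}^{k}$ meets $\sigma$ in an edge $\{m,n\}$, and the linearized equation on it reads
\begin{equation}\label{eq:edge}
u^{\sigma}_{n}=-\frac{\ell_{cm}}{\ell_{cn}}\,u^{\sigma}_{m}.
\end{equation}
Thus all four components are non-zero.
\end{proof}
\end{lemma}

\begin{theo}\label{th:vanish}
We have $B^{c}=0$ for every 3D~cube $c$ of $\Z^{N}$.
\begin{proof}
Suppose that $B^{c}\neq0$ on one facet of a 4D~cube. Every square lies in exactly two facets, so \eqref{eq:sumB4} gives \eqref{eq:glue} for adjacent facets. By Lemma~\ref{lem:units}, applied in the respective sublattices, the proper entries on all eight facets are units. Moreover, the functions $g_{cm}$ of Lemma~\ref{lem:constant} agree for the four facets at $m$. After one point transformation, we therefore have on all facets
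\[
Q_{c}=\beta_{c}-f_{c}(\alpha_{c}),\qquad\ell_{c}:=\delta Q_{c}=\beta_{c}-s_{c}\alpha_{c},\qquad B^{c}=\alpha_{c}\wedge\beta_{c}=\alpha_{c}\wedge\ell_{c},
\]
where $s_{c}:=f_{c}'(\alpha_{c})$. Here $\delta s_{c}=f_{c}''\alpha_{c}$, and by \eqref{eq:hnormal} the functions $f_{c}''$ and $\alpha_{c}(u_{e})$ are units. If $m,n\in c$ are distinct and not antipodal, then
\begin{equation}\label{eq:ratio}
\frac{d}{ds_{c}}\log\Big|\frac{\ell_{cm}}{\ell_{cn}}\Big|=-\frac{B^{c}_{mn}}{\ell_{cm}\ell_{cn}}\neq0.
\end{equation}

\emph{Step 1: for adjacent facets $c,c'$, the functions $s_{c},s_{c'}$ have independent differentials on $\M$.} Choose a square $\sigma$ in the facet opposite to $c$ which meets $c'$ in an edge $e$. Then $u^{\sigma}$ vanishes on $c$ and is a non-zero multiple of $u_{e}$ on $c'$. So $\delta s_{c}(u^{\sigma})=0\neq\delta s_{c'}(u^{\sigma})$. The roles of $c$ and $c'$ can be interchanged.

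\emph{Step 2: on a dense subset of $\M$, the differentials $\delta s_{c}$ of the four facets $c_{3}^{k},c_{4}^{k}$ span a plane.} Let $\sigma=\{n_{1}=n_{2}=0\}$ and $\sigma'=\{n_{1}=1,\,n_{2}=0\}$. Going around $\sigma$ with \eqref{eq:edge}, we see that the product of the four ratios $\ell_{cm}/\ell_{cn}$ equals $1$ on $\M$. The same holds for $\sigma'$. Differentiation gives two relations
\[
\sum_{c}\rho_{c}(s_{c})\,\delta s_{c}=0\qquad\text{and}\qquad\sum_{c}\tilde\rho_{c}(s_{c})\,\delta s_{c}=0,
\]
summed over these four facets, with non-zero coefficients given by \eqref{eq:ratio}. The edges $\sigma\cap c=\{m,n\}$ and $\sigma'\cap c=\{m',n'\}$ are opposite sides of a square. By \eqref{eq:ratio}, the four affine functions $\ell_{cm},\ell_{cn},\ell_{cm'},\ell_{cn'}$ of $s_{c}$ are pairwise non-proportional. Hence
\[
\frac{\tilde\rho_{c}}{\rho_{c}}=\mathrm{const}\cdot\frac{\ell_{cm}\ell_{cn}}{\ell_{cm'}\ell_{cn'}}
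\]
is a non-constant rational function of $s_{c}$. If the two relations were proportional on an open set, these functions would agree there for two adjacent facets, contrary to Step~1. So the relations are independent on a dense set. By Step~1, the span is then the plane generated by the differentials for $c_{3}^{1}$ and $c_{4}^{1}$.

\emph{Step 3.} Let $\tau=\{n_{3}=n_{4}=0\}$. The vector $u^{\tau}$ vanishes on $c_{3}^{1}$ and $c_{4}^{1}$. By Step~2 and continuity, $\alpha_{c}(u^{\tau})=0$ for all four facets $c_{3}^{k},c_{4}^{k}$, everywhere on $\M$. The facets $c_{1}^{k},c_{2}^{k}$ meet $\tau$ in edges, so that $\alpha_{c}(u^{\tau})\neq0$ for them. Contracting \eqref{eq:sumB4} with $u^{\tau}$, we obtain
\[
\sum_{c\in\{c_{1}^{0},c_{1}^{1},c_{2}^{0},c_{2}^{1}\}}\alpha_{c}(u^{\tau})\,\ell_{c}=0
\]
as a linear form on $\R^{16}$. Among these facets, only $c=c_{1}^{0}$ and $c'=c_{2}^{0}$ contain vertices of $\sigma$. Therefore, $\ell_{cm}/\ell_{cn}=\ell_{c'm}/\ell_{c'n}$ on $\M$ for every edge $\{m,n\}$ of $\sigma$. By \eqref{eq:ratio}, this contradicts Step~1.
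\end{proof}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:pluri}]
By Theorem~\ref{th:vanish} and \eqref{eq:a}, we have $a_{cn}=2\mu_{c}\ell_{cn}$ on $\Hh_{c}$, with a function $\mu_{c}$ of the fields of $c$. After subtracting $\mu_{c}Q_{c}^{2}$ from $\Ell(c)$, we have $E_{n}\in\I^{2}$ in every three-dimensional sublattice.

Fix $c$ and $n\in c$. In the sublattice of $c$, use the coordinates $y$ centered at $n$, and freeze those outside $c$ at their values at $x^{0}$. Then $E_{n}$ becomes a multiple of $Q_{c}^{2}$. For any other cube $c'\ni n$, the term $\partial_{n}\Ell(c')$ becomes a function of the fields of $c\cap c'$. Thus $\partial_{n}\Ell(c)\equiv\theta_{n}$ modulo $Q_{c}^{2}$, where $\theta_{n}$ is a sum of functions on faces of $c$ containing $n$. The 1-form $\theta=\sum_{n}\theta_{n}\,\delta x(n)$ is a sum of 1-forms on faces. Each coefficient of $\delta\theta$ vanishes on $\Hh_{c}$ and involves at most six fields, so $\delta\theta=0$. The radial homotopy formula gives $\theta=\delta g(c)$, where $g(c)$ is a sum of functions on faces. With a suitable constant of integration, $\Ell(c)-g(c)$ is a multiple of $Q_{c}^{2}$.

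The corner equations of the 3-form $g$ hold on $\M$. The one at $n$ involves only the eleven coordinates centered at $n$, so it holds identically. Hence $dg$ is independent of the fields. Write, in the unique way, $g=\sum_{V}g^{V}$, where $g^{V}$ depends only on the fields in the vertex set $V$ and vanishes as soon as one of them takes its value at $x^{0}$. For $V\neq\emptyset$, only subsets of squares occur, $dg^{V}=0$, and $g^{V}$ is supported on cubes containing $V$. The cells containing $V$ make up an open $N$-dimensional box, whose cohomology with compact support vanishes in degree $3<N$. So $g^{V}=d\Theta^{V}$, where $\Theta^{V}$ is supported on squares containing $V$ and depends on the fields in $V$. It remains to put $\Theta:=\sum_{V\neq\emptyset}\Theta^{V}$.
\end{proof}

\section{Conclusion}
Among genuinely nonlinear eight-point equations there are variational ones and there are consistent ones, but no consistent system has a non-trivial pluri-Lagrangian 3-form. So the variational structure of the dKP equation does not extend to dBKP or dCKP, and enlarging the range of the Lagrangian does not help for these equations.

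Three cases lie outside our results. The first is that of degenerate equations, for instance linear ones, where some $h_{c}$ vanish. The second is that of Lagrangians with additional fields. The third is that of Lagrangians which are not smooth on the solutions. For example, the Lagrangian of \cite{XFP} contains a square root which branches along the symmetric reduction of the Darboux system, that is, along dCKP.

\appendix
\section{Proof of Theorem~\ref{th:trivial}}\label{sec:proof}
If $\Ell$ is trivial, then $E_{n}=\partial_{n}\sum_{b,c}M'_{cb}Q_{c}Q_{b}$ with a local symmetric matrix $M'$. Hence $A=2M'\ell$ in $\A$, and all $X_{c,e}=(AW_{c,e})_{c}$ vanish.

The converse is a descent argument in the variational bicomplex. For differential equations, such arguments are standard \cite{BHL,Khavkine}, and Lemma~\ref{lem:twoline} is a lattice version of Vinogradov's two-line theorem \cite{Vinogradov}. For the difference bicomplex, see \cite{PH}. We give the details because we need locality without translation invariance.

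We use the cohomology of a box relative to its boundary in the following form:
\begin{itemize}
\item[$(*)$] A $q$-cocycle on $\Z^{3}$ with values in a vector space and support in a box is zero if $q=0$. If $q=1,2$, or if $q=3$ and its values add up to zero, it is the coboundary of a cochain supported in the box enlarged by one step.
\end{itemize}
Let $C^{q,p}$ be the space of local $q$-cochains whose values are differential $p$-forms in the fields, taken modulo all $Q_{c}$ and $\delta Q_{c}$. These values are germs of forms on the manifolds of solutions on boxes. The operators $d$ and $\delta$ commute. By the Poincar\'e lemma, applied cell by cell, a $\delta$-closed element of $C^{q,p}$ with $p\geq1$ is $\delta$-exact.

\begin{lemma}\label{lem:twoline}
Let $\gamma\in C^{q,p}$ with $p\geq1$ and $d\gamma=0$. If $q=0$, then $\gamma=0$. If $q=1$, then $\gamma\in dC^{0,p}$.
\begin{proof}
Choose representatives of the values of $\gamma$. The contraction with a tangent variation then has the form $\iota_{u}\gamma=\sum_{n}u_{n}\gamma^{n}$. Here the cochain $\gamma^{n}$ is supported near $n$ and involves only fields near $n$, uniformly in $n$. The same will hold for all cochains with an upper index below.

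The expression $\sum_{n}u_{n}\,d\gamma^{n}$ vanishes for tangent $u$. On a box, the Cauchy data of a variation $u$ and the values $(\ell u)_{c}$ are independent linear coordinates. Therefore, for arbitrary variations,
\[
\sum_{n}u_{n}\,d\gamma^{n}=\sum_{c}(\ell u)_{c}\,\lambda^{c}
\]
with certain $(q+1)$-cochains $\lambda^{c}$. Taking $u=G_{c,m}$, we see that $d\lambda^{c}=0$, so $\lambda^{c}=d\mu^{c}$ by $(*)$. Then $\gamma^{n}-\sum_{c}\ell_{cn}\mu^{c}$ is a cocycle. By $(*)$, it equals $d\zeta^{n}$, where $\zeta^{n}=0$ if $q=0$. Hence $\iota_{u}\gamma=d\sum_{n}u_{n}\zeta^{n}$ for tangent $u$. Insert for $u$ the coordinate vector fields $\partial/\partial y_{j}$ of the Cauchy data, multiply by $\delta y_{j}$ and sum over $j$. This gives $p\gamma=d\sum_{n}\delta x(n)\wedge\zeta^{n}$.
\end{proof}
\end{lemma}

Now let $B^{c}=0$ for all $c$. Then $\xi_{cn}$ does not depend on $n$. By Lemma~\ref{lem:reduction} and Theorem~\ref{th:relations}, $A=M'\ell$ with a local symmetric matrix $M'$. We lift $M'$ to such a matrix over $\Oo$ and subtract $\frac12\sum_{b}M'_{cb}Q_{c}Q_{b}$ from $\Ell(c)$. So we may assume that $E_{n}\in\I^{2}$ for all $n$.

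The values of the 3-cochain $c\mapsto\partial_{n}\Ell(c)$ add up to $E_{n}$. By $(*)$, there is a local 2-cochain $\theta$ of 1-forms such that, identically in the fields,
\begin{equation}\label{eq:first}
\delta\Ell(c)=E_{c}\,\delta x(c)+d\theta(c),
\end{equation}
where $c$ is identified with its lowest vertex. Since $E_{c}\in\I^{2}$, all coefficients of $d\delta\theta$ lie in $\I$. We apply $(*)$ to each coefficient of $\delta\theta$, regarded as an $\A$-valued 2-cocycle. This shows that the class $\bar\theta\in C^{2,1}$ of $\theta$ satisfies $\delta\bar\theta=d\eta$ with $\eta\in C^{1,2}$.

By Lemma~\ref{lem:twoline}, $\delta\eta=d\zeta$ with $\zeta\in C^{0,3}$, and then $\delta\zeta=0$. Three applications of the Poincar\'e lemma give, in turn,
\[
\zeta=\delta\zeta',\qquad\eta-d\zeta'=\delta\eta',\qquad\bar\theta-d\eta'=\delta\Theta.
\]
Choose local representatives of $\eta'$ and $\Theta$. On each square, $\theta-d\eta'-\delta\Theta$ is the sum of a form $\sum_{c}g_{c}\,\delta Q_{c}$ and a form with coefficients in $\I$. After adding $\sum_{c}g_{c}Q_{c}$ to $\Theta$, all its coefficients lie in $\I$. By \eqref{eq:first}, all first derivatives of $\Ell(c)-d\Theta(c)$ then lie in $\I$. So this function is the sum of a constant and an element of $\I^{2}$. Every real-valued 3-cochain on $\Z^{3}$ is a coboundary, so the constants can be absorbed into $\Theta$. Thus $\Ell$ is trivial.\qed

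\end{document}
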